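# Denominators and Maurer–Cartan spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, the Maurer–Cartan space of a complete homotopy Lie algebra is represented by a cosimplicial homotopy Lie algebra. We show that this object has an integral form whose terms of weight $k$ have denominators dividing $\prod_p p^{\lfloor (k-1)/(p-1)\rfloor}$, in every cosimplicial degree. This is Lazard's bound for the Baker–Campbell–Hausdorff series, and it is optimal. It follows that one can integrate homotopy Lie algebras of nilpotency class less than $p$ in characteristic $p$, and non-nilpotent $p$-adic ones on balls of radius less than $p^{-1/(p-1)}$.

## 1 Introduction

### 1.1 Preamble

The aim of this work is to determine how much division it takes to integrate a homotopy Lie algebra.

**Maurer–Cartan spaces.** Following Hinich [Hin97] and Getzler [Get09], one attaches a Kan complex $\mathrm{MC}_\bullet(\mathfrak g)$ to a complete shifted homotopy Lie algebra $\mathfrak g$ over a field of characteristic $0$. The main theorem of Robert-Nicoud's thesis [RN18] provides a quasi-free cosimplicial algebra $\mathfrak{mc}^\infty_\bullet$ and a natural weak equivalence
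$$\mathrm{MC}_\bullet(\mathfrak g)\simeq\hom(\mathfrak{mc}^\infty_\bullet,\mathfrak g).$$
The analogous object for Lie algebras appears in [BFMT15]. Robert-Nicoud and Vallette [RNV20] later derived higher Baker–Campbell–Hausdorff formulas from $\mathfrak{mc}^\infty_\bullet$. The hypothesis on the characteristic is built into this object: the quadratic part of the differential of $\mathfrak{mc}^\infty_n$ already involves the coefficient $1/(n+1)$.

**Lazard's bound.** For ordinary Lie algebras, much more is known. Set
$$M_k\coloneqq\prod_{p\text{ prime}}p^{\lfloor (k-1)/(p-1)\rfloor},\qquad (M_1,M_2,M_3,\ldots)=(1,2,12,24,720,\ldots).$$
The weight $k$ part of the Baker–Campbell–Hausdorff series has denominators dividing $M_k$. This estimate underlies Lazard's correspondences for Lie rings of class less than $p$ [Laz54] and for $p$-adic analytic groups [Laz65].

**Results.** We prove that the same estimate holds in all simplicial dimensions at once.

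1. Up to isomorphism, $\mathfrak{mc}^\infty_\bullet$ has an integral form with denominators dividing $M_k$ in weight $k$.
2. This form integrates, over any base ring, the homotopy Lie algebras whose operations of arity $k$ can be divided by $M_k$. The resulting functor takes values in Kan complexes, satisfies the Goldman–Millson theorem, and recovers $\mathrm{MC}_\bullet$ in characteristic $0$.
3. The sequence $(M_k)$ divides every other multiplicative system of denominators for such a form.

These are Theorems 3.3 and 6.1.

**Earlier work away from characteristic zero.** The closest work is Roca i Lucio's [Roc23], which integrates *partition* $\mathcal L_\infty$-algebras over any field. These carry additional operations, indexed by the Barratt–Eccles operad, which an ordinary homotopy Lie algebra does not have. Models over subrings of $\mathbb Q$ were built in the tame and mild ranges by Cenkl–Porter [CP84] and Anick [Ani89]. The divided power forms studied in [FC25] model a décalage of the $p$-adic cochains. We know of no earlier bound on the denominators of $\mathfrak{mc}^\infty_n$, up to isomorphism, that is uniform in $n$.

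### 1.2 Structure of this work

Section 2 recalls the prerequisites. In Section 3 we state the main theorem and introduce a universal Maurer–Cartan equation. The obstructions to solving it live in the homology of the Goodwillie layers of a sphere, and at odd primes these groups are not zero. Section 4, the heart of the proof, shows that the obstructions vanish nonetheless. We deduce the main theorem in Section 5 and prove optimality in Section 6.

### 1.3 Notations and conventions

We use chain complexes of abelian groups and the Koszul sign rule. Operads are reduced. The operad $s\mathcal L_\infty$ is generated over $\mathbb Z$ by symmetric operations $\ell_k$ of degree $-1$, and $s\mathrm{Lie}$ is its quotient encoding shifted Lie algebras. We write $C_n$ for the normalized cochains of $\Delta[n]$ and $C_n^\vee$ for its chains.

The free algebra over an operad $\mathcal O$ on one generator $x$ is denoted by $\mathcal O[x]$, and its differential by $\partial$. Unless stated otherwise, $x$ has weight $1$. The weight $k$ part of a weight graded object $A$ is $A\langle k\rangle$.

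## 2 Prerequisites

### 2.1 Two resolutions of the Lie operad

By [Fre04], the map $s\mathcal L_\infty\to s\mathrm{Lie}$ is a quasi-isomorphism over $\mathbb Z$, and the Koszul complex $s\mathrm{Lie}\circ_\kappa\mathrm{Com}^\vee$ is acyclic in arities at least $2$. The module $s\mathrm{Lie}(k)$ sits in degree $1-k$ and is free over $\mathbb Z[\mathbb S_{k-1}]$.

An operad $S$ in sets gives a simplicial operad whose $n$-simplices of arity $k$ are $S(k)^{n+1}$. We take its normalized chains in two cases.

- The operad of linear orders gives the Barratt–Eccles operad $\mathcal E$.
- The operad $\mathrm{Perm}$ of [Cha01] gives an operad $\mathcal E'$. An element of $\mathrm{Perm}(k)$ is a marked input. A composite keeps the outer mark, unless one composes at the marked input, in which case it takes the inner mark.

Marking the first letter defines a surjection $\mathcal E\to\mathcal E'$, compatible with the Alexander–Whitney diagonals. We set
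$$\mathcal P\coloneqq s\mathcal L_\infty\otimes\mathcal E,\qquad \mathcal P'\coloneqq s\mathrm{Lie}\otimes\mathcal E'.$$
In $\mathcal P'$, we write $\{a,b\}$ for the bracket whose second input is marked.

Both $\mathcal P(k)$ and $\mathcal P'(k)$ are bounded below complexes of finitely generated free $\mathbb Z[\mathbb S_k]$-modules. For $\mathcal P'$, this holds because $\mathcal E'(k)$ is degreewise induced from $\mathbb S_{k-1}$. Hence $\mathcal P[x]\to\mathcal P'[x]$ is a surjective quasi-isomorphism.

The operad $\mathcal E$ acts naturally on normalized simplicial cochains [BF04]. Through the Eilenberg–Zilber operad [HS87], it also acts naturally on the normalized cochains of any cosimplicial commutative ring. By the diagonal, the tensor product of a $\mathcal P$-algebra and an $\mathcal E$-algebra is a $\mathcal P$-algebra. Finally, $\mathcal P$-algebras form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations [BF04]. The same argument applies to weight graded algebras.

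### 2.2 Loops and suspension

Let $\epsilon$ generate the reduced cochains of $S^1$. The loop object of a $\mathcal P$-algebra $A$ is $\Omega A=A\otimes\epsilon$, and we write $\omega a\coloneqq a\otimes\epsilon$.

By [BF04], a simplex $(w_0,\ldots,w_{k-1})$ of $\mathcal E(k)$ sends $\epsilon^{\otimes k}$ to $\pm\epsilon$ if the first letters of the $w_i$ are all different, and to $0$ otherwise. This action factors through $\mathcal E'$, so the loops of a $\mathcal P'$-algebra form a $\mathcal P'$-algebra.

Suppose $|y|=|x|-1$. The morphism $\mathcal P[y]\to\Omega\mathcal P[x]$ sending $y$ to $\omega x$ has the form $\theta\mapsto\omega(\sigma\theta)$, where $\sigma$ is the cap product with the cochain just described. The map $\sigma$ is surjective, since any simplex can be prolonged by $k-1$ vertices carrying the missing first letters. Up to sign, the cochain represents the class of the exact sequence
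$$0\to\Lambda^k\to\Lambda^{k-1}\to\cdots\to\Lambda^0\to0,\qquad\Lambda^i\coloneqq\Lambda^i(\mathbb Z^k),\tag{1}$$
which is the Euler class of the reduced permutation representation. Thus $\sigma$ is the usual suspension map.

### 2.3 The homology of free algebras

The operad $\mathcal P$ is a chain model for the spectral Lie operad [Chi05]. If $|x|=n$, then $\mathcal P[x]\langle k\rangle$ computes the homology of the $k$th Goodwillie layer of the identity at $S^n$. Changing $n$ by $2$ only shifts degrees by $2k$. We use the following results of Arone–Mahowald [AM99], with the operations defined by Kjaer [Kja18].

**Theorem 2.1** (Arone–Mahowald, Kjaer). *Take coefficients in $\mathbb F_p$.*

1. *Let $p=2$ and $|x|=1$. The homology of $\mathcal P[x]$ has a basis indexed by the sequences $(s_1,\ldots,s_j)$ with $s_j\ge1$ and $s_i>2s_{i+1}$. Such an element has weight $2^j$ and degree $1+\sum_i(s_i-1)$.*
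2. *Let $p$ be odd. For $\varepsilon\in\{0,1\}$ and $2s>|x|$, there is a non-zero class $\beta^\varepsilon\bar Q^sx$ of weight $p$ and degree $|x|+2s(p-1)-\varepsilon-1$, which defines a natural homology operation. If $|x|$ is odd, the homology of $\mathcal P[x]$ has the basis*
$$\beta^{\varepsilon_1}\bar Q^{s_1}\cdots\beta^{\varepsilon_j}\bar Q^{s_j}x,\qquad j\ge0,\quad 2s_j>|x|,\quad s_i>ps_{i+1}-\varepsilon_{i+1}.$$
3. *If $p$ and $|x|$ are odd and $k>1$, the Bockstein is exact on the homology of $\mathcal P[x]\langle k\rangle$.*
4. *If $p$, $k$ and $|y|=|x|-1$ are odd, then $\sigma:\mathcal P[y]\langle k\rangle\to\mathcal P[x]\langle k\rangle$ induces an isomorphism in homology.*

By an immediate induction, in a basis element each operation $\beta^\varepsilon\bar Q^s$ is applied to a class of degree less than $2s$.

**Lemma 2.2.** *Let $p$ be odd, let $c$ be a homology class of a $\mathcal P$-algebra over $\mathbb F_p$, and let $2s>|c|$. Then $\beta^\varepsilon\bar Q^s(\omega c)$ and $\omega(\beta^\varepsilon\bar Q^sc)$ agree up to a unit.*

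*Proof.* By Theorem 2.1(2) and (4), the weight $p$ homology of a free algebra on one generator has dimension at most $1$ in each degree. It is therefore enough to see that $\sigma$ is injective whenever its target is non-zero. This map is an iterated connecting homomorphism
$$H_{i+p-1}(\mathbb S_p;V\otimes\Lambda^p)\longrightarrow H_i(\mathbb S_p;V),\qquad i\ge0,$$
of the sequence (1) tensored with a module $V$. It is injective because $\Lambda^1,\ldots,\Lambda^{p-1}$ are projective over $\mathbb F_p[\mathbb S_p]$. ∎

## 3 An integral model for Maurer–Cartan elements

### 3.1 Lazard algebras

Notice that $M_aM_b$ divides $M_{a+b-1}$, and that $k!$ divides $M_k$. Hence, for any torsion-free operad $\mathcal O$, the complexes $\mathcal O^M(k)\coloneqq\frac1{M_k}\mathcal O(k)$ form a suboperad of $\mathcal O\otimes\mathbb Q$.

**Definition 3.1.** A *Lazard algebra* is an $s\mathcal L_\infty^M$-algebra $\mathfrak g$ with a filtration by subcomplexes $\mathfrak g=\mathcal F_1\mathfrak g\supseteq\mathcal F_2\mathfrak g\supseteq\cdots$ such that $\mathfrak g=\lim_n\mathfrak g/\mathcal F_n\mathfrak g$ and the operations add filtration degrees. Morphisms are strict and filtered.

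The Maurer–Cartan equation $d\alpha+\sum_{k\ge2}\frac1{k!}\ell_k(\alpha,\ldots,\alpha)=0$ makes sense in any Lazard algebra.

**Example 3.2.**

1. Let $\mathfrak g$ be a complete $s\mathcal L_\infty$-algebra such that $k!$ acts invertibly on $\mathcal F_k\mathfrak g$ for every $k$. Then $\mathfrak g$ is a Lazard algebra, since the prime factors of $M_k$ are at most $k$. This covers characteristic $0$. It also covers all algebras over $\mathbb Z_{(p)}$, in particular over $\mathbb F_p$, with $\mathcal F_p\mathfrak g=0$.
2. Let $\mathfrak h$ be a degreewise $p$-adic Banach $s\mathcal L_\infty$-algebra whose differential and brackets have norm at most $1$. If $r<p^{-1/(p-1)}$, the closed ball of radius $r$ is a Lazard algebra. Indeed, set $q\coloneqq rp^{1/(p-1)}<1$ and let $\mathcal F_n$ be the ball of radius $rq^{n-1}$. No nilpotency is required.

### 3.2 Statement of the main theorem

**Theorem 3.3.** *There is a differential on*
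$$\mathfrak{mc}^{\mathbb Z}_\bullet\coloneqq\prod_{k\ge1}\tfrac1{M_k}s\mathcal L_\infty(k)\otimes_{\mathbb S_k}(C_\bullet^\vee)^{\otimes k},$$
*with linear part the simplicial boundary, which makes it into a cosimplicial Lazard algebra. The functor $\mathrm R(\mathfrak g)\coloneqq\hom(\mathfrak{mc}^{\mathbb Z}_\bullet,\mathfrak g)$ on Lazard algebras has the following properties.*

1. *The vertices of $\mathrm R(\mathfrak g)$ are the Maurer–Cartan elements of $\mathfrak g$.*
2. *The fillers of any horn $\Lambda^i[n]\to\mathrm R(\mathfrak g)$ are in natural bijection with $\mathfrak g_n$. In particular, $\mathrm R(\mathfrak g)$ is a Kan complex, and surjections induce fibrations.*
3. *We have $\pi_n(\mathrm R(\mathfrak g),0)\cong H_n(\mathfrak g)$ for $n\ge2$.*
4. *A morphism inducing quasi-isomorphisms on all the quotients $\mathcal F_n/\mathcal F_{n+1}$ is sent to a weak equivalence.*
5. *Over a field $\mathbb K$ of characteristic $0$, there is an isomorphism of cosimplicial algebras $\mathfrak{mc}^{\mathbb Z}_\bullet\widehat\otimes\,\mathbb K\cong\mathfrak{mc}^\infty_\bullet$. Hence $\mathrm R(\mathfrak g)\simeq\mathrm{MC}_\bullet(\mathfrak g)$, naturally in the complete $s\mathcal L_\infty$-algebra $\mathfrak g$ over $\mathbb K$.*

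### 3.3 The universal Maurer–Cartan equation

Let $\mathcal O$ be an operad. For $\psi\in\mathcal O[x]$, let $D_\psi$ be the derivation sending $x$ to $\psi$. Given elements $\phi_i\in\mathcal O[x]\langle i\rangle$ of degree $|x|-1$, for $i\ge2$, set
$$\phi\coloneqq\sum_i\phi_i,\qquad D\coloneqq\partial+D_\phi,\qquad o_k\coloneqq\sum_{a+b=k+1}D_{\phi_a}\phi_b .$$
Then $D^2=0$ if, and only if
$$\partial\phi_i+o_i=0\tag{2}$$
for all $i$. In this case we call $\phi$ a *solution*.

A *partial solution of order $k$* is a family $\phi_2,\ldots,\phi_{k-1}$ satisfying (2) for $i<k$. Its *obstruction* $o_k$ is a cycle, by the weight $k$ part of the identity $D(D^2x)=D^2(Dx)$. The partial solution extends to order $k+1$ exactly when $o_k$ is a boundary.

The main theorem will follow from this statement.

**Theorem 3.4.** *Let $|x|=0$. There is a solution in the completion of $\mathcal P^M[x]$ such that $\phi_2$ lifts $-\frac12\ell_2(x,x)$.*

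We record two elementary lemmas.

**Lemma 3.5.** *Let $f$ be a weight preserving map between two such free algebras, which commutes with $\partial$ and satisfies $f(D_\psi\theta)=D_{f\psi}f\theta$. If $f$ is a surjective quasi-isomorphism, then partial solutions and solutions lift along $f$. If this only holds in odd weights, then those concentrated in odd weights lift.*

*Proof.* We proceed by induction on the weight. For any lift $\widetilde\phi_i$ of $\phi_i$, the element $\partial\widetilde\phi_i+\widetilde o_i$ is a cycle in the acyclic complex $\ker f$. We correct $\widetilde\phi_i$ by a primitive of it. In the second case, the equations of even weight are trivial. ∎

The lemma applies to $\mathcal P[x]\to\mathcal P'[x]$. The map $\sigma$ also satisfies the required identity, because $D_{\sigma\psi}\otimes1$ is a derivation of $\Omega\mathcal P[x]$.

**Lemma 3.6.** *Let $\phi$ be a partial solution of order $k$, let $A=\mathcal F_1A$ be a filtered $\mathcal O$-algebra, and let $\xi\in A$ have degree $|x|$. Suppose that $e\coloneqq\phi(\xi)-d\xi$ lies in $\mathcal F_nA$, with $n\le k$. Then*
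$$de\equiv o_k(\xi)\pmod{\mathcal F_{n+1}A}.$$
*In particular, $de\equiv0$ if $n<k$.*

*Proof.* Let $F$ be the morphism of graded algebras sending $x$ to $\xi$. Then $E\coloneqq FD-dF$ is a derivation along $F$, and $Ex=e$. We get $de=dF\phi=FD^2x-E\phi$. Now $D^2x$ equals $o_k$ up to terms of higher weight, and $E\phi\in\mathcal F_{n+1}A$ since $\phi$ has no linear term. ∎

## 4 Vanishing of the obstructions in odd characteristic

In this section, $p$ is odd, and algebras are $\mathcal P$-algebras over $\mathbb F_p$ graded by a positive weight. We write $A^{(p)}$ for $A$ with its weights multiplied by $p$, and
$$L\coloneqq\mathcal P[y]\otimes\mathbb F_p,\qquad|y|=-1.$$

**Theorem 4.1.** *The obstruction of any partial solution in $L$ is a boundary.*

The obstructions lie in $H_{-3}(L)$, which contains for example the non-zero class $\beta\bar Q^1(\beta\bar Q^0)^{p-1}y$, of weight $p^p$. The strategy is to map $L$ to an algebra in which $H_{-3}(L)$ survives, but where the vanishing of $H_{-2}$ lets us solve $d\xi=\phi(\xi)$. Lemma 3.6 then forces the obstruction to vanish. The construction is modelled on the James–Hopf and Toda fibrations [Tod56].

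### 4.1 The cochains of $\alpha_p$

Consider the cosimplicial ring $\mathbb Z[t_1,\ldots,t_\bullet]$ of functions on the nerve of the additive group, weighted by polynomial degree. Let $\widetilde B$ be the positive weight part of its normalized cochains. Define $B$ in the same way from $\mathbb F_p[t_1,\ldots,t_\bullet]/(t_i^p)$. Both are $\mathcal E$-algebras.

The homology of $B$ is the positive part of the Ext algebra of a truncated polynomial ring, that is, of $\Lambda(z)\otimes\mathbb F_p[\lambda]$. Here
$$z=t_1,\qquad\lambda=\tfrac1p\big((t_1+t_2)^p-t_1^p-t_2^p\big)$$
have degrees $-1$ and $-2$, and weights $1$ and $p$. For an algebra $A$, set
$$A\boxtimes B\coloneqq\bigoplus_kA\langle k\rangle\otimes B\langle k\rangle,$$
with the $k$th summand in weight $k$. This functor preserves quasi-isomorphisms, surjections and pullbacks. Hence it commutes with homotopy fibres and loops.

**Lemma 4.2.**

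1. *Let $v$ have degree $1$ and weight $p$. The morphism $L^{(p)}\to\mathcal P[v]\boxtimes B$ sending $y$ to $v\otimes\lambda$ is a quasi-isomorphism.*
2. *Let $u$ have degree $0$ and weight $1$. The morphism $L\to\mathcal P[u]\boxtimes B$ sending $y$ to $u\otimes z$ does not kill $\beta\bar Q^0y$.*

*Proof.* (1) Choose a quasi-isomorphism $B\langle pm\rangle\to\mathbb F_p\lambda^m$ fixing $\lambda^m$. For a simplex $w$ of $\mathcal E(m)$, it sends $w(\lambda,\ldots,\lambda)$ to $\lambda^m$ if $w$ has degree $0$, and to $0$ otherwise. The composite $L\langle m\rangle\to\mathcal P[v]\langle pm\rangle\otimes\lambda^m$ is therefore an isomorphism.

(2) The morphism lifts to an integral morphism $\mathcal P[y]\to\mathcal P[u]\otimes\widetilde B$. We have $\widetilde B\langle p\rangle/p=\mathbb F_pt_1^p\oplus B\langle p\rangle$, and the Bockstein $\beta$ sends $t_1^p$ to $\pm\lambda$. Write the image of $\beta\bar Q^0y$ in mod $p$ homology as
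$$a\otimes t_1^p+b\otimes\lambda .$$
Restriction to the circle in the nerve of $\mathbb Z$ is a morphism of $\mathcal E$-algebras, which sends every $t_1^k$ to $\epsilon$ and $\lambda$ to $0$. Thus $a=\sigma(\beta\bar Q^0y)$, which is non-zero by Theorem 2.1(4).

Since $H_{-4}(L\langle p\rangle)=0$, the displayed class has zero Bockstein. Taking the coefficient of $\lambda$ gives $\beta b=\pm a$. Hence the image $b\otimes\lambda$ in $\mathcal P[u]\boxtimes B$ is non-zero. ∎

### 4.2 An algebraic James–Hopf map

Let $X\coloneqq\mathcal P'\circ\mathrm{Ass}$ be the free left $\mathcal P'$-module on symbols $x_w$ of degree $0$, indexed by the non-empty words in distinct letters. Define a derivation by
$$\delta x_w\coloneqq-\sum\{x_{w'},x_{w''}\},$$
where the sum runs over the splittings of $w$ into two non-empty complementary subwords such that $w''$ contains the last letter.

We have $\delta^2=0$. Indeed, each splitting of $w$ into three subwords contributes to $\delta^2x_w$ the three terms of the Jacobi relation, all marked at the subword containing the last letter. We endow $X$ with the differential $\partial+\delta$.

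Evaluating $X$ on one letter of degree $0$ and weight $1$ gives a $\mathcal P'$-algebra $\mathfrak m$. It is quasi-free on generators $x_n$ of degree $0$ and weight $n$, with
$$dx_n=-\sum_{i=1}^{n-1}\binom{n-1}i\{x_i,x_{n-i}\}.$$

**Lemma 4.3.** *The homology of $\mathfrak m\langle k\rangle$ vanishes unless $k=p^j$. In that case, it lies in degrees at least $2(p^j-1)-2j$.*

*Proof.* Filtering by the number of generators shows that $X\to s\mathrm{Lie}\circ\mathrm{Ass}$ is a quasi-isomorphism. The target is the cobar construction on $\mathrm{Ass}$ with its unshuffle coproduct. For the Poincaré–Birkhoff–Witt filtration, its associated graded is $(s\mathrm{Lie}\circ_\kappa\mathrm{Com}^\vee)\circ\mathrm{Lie}$, whose homology is $\mathrm{Lie}$ in degree $0$.

As $X(k)$ is a bounded below complex of free $\mathbb S_k$-modules, we obtain
$$H_i(\mathfrak m\langle k\rangle)\cong H_i(\mathbb S_k;\mathrm{Lie}(k))\cong H_{i+1}(\mathcal P[x]\langle k\rangle),\qquad|x|=1.$$
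In Theorem 2.1(2), we then have $s_j\ge1$ and $s_i\ge ps_{i+1}$, which gives the bound. ∎

Let $v$ have degree $1$ and weight $p$. Define a morphism of $\mathcal P'$-algebras
$$h:\mathfrak m\longrightarrow\Omega\mathcal P'[v]$$
by sending $x_p$ to $\omega v$ and all other generators to $0$. It commutes with the differentials because its target vanishes in negative degrees.

**Lemma 4.4.** *The morphism $\mathcal P[u]\to\ker h$ sending $u$ to $x_1$ is injective on $H_{-1}$ in weight $p$.*

*Proof.* By Theorem 2.1, the source has dimension $1$, so it is enough to show that the map is non-zero. The complex $K\coloneqq(\ker h)\langle p\rangle$ consists of the decomposable elements of $\mathfrak m\langle p\rangle$. Since $H_0(\mathfrak m\langle p\rangle)=0$, the cycle $dx_p$ is not a boundary in $K$.

Write $K=K^2\oplus\cdots\oplus K^p$ according to the number of generators. The map $\partial$ preserves this number, and $\delta$ raises it. For $r<p$, the homology of $(K^r,\partial)$ is the corresponding part of the free shifted Lie algebra, and lies in degree $1-r$. The class of $dx_p$ in $H(K^2,\partial)$ is
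$$-\frac12\sum_{i=1}^{p-1}\binom pi\ell_2(x_i,x_{p-i})=0,$$
and $H_{-1}(K^r,\partial)=0$ for $2<r<p$. Subtracting boundaries successively, we find that $dx_p$ is homologous in $K$ to a cycle of $K^p=\mathcal P'[x_1]\langle p\rangle$. ∎

### 4.3 A first detecting algebra

Set
$$G\coloneqq\mathfrak m\boxtimes B,\qquad T\coloneqq\mathrm{hofib}(h)\boxtimes B.$$
By Lemma 4.2(1), there is a homotopy fibre sequence of algebras
$$\Omega^2L^{(p)}\xrightarrow{\ \iota\ }T\longrightarrow G\xrightarrow{\ f\ }\Omega L^{(p)}.\tag{3}$$
Let $\rho:L\to T$ send $y$ to $x_1\otimes z$.

The complex $G\langle1\rangle$ is concentrated in degree $-1$. By Lemma 4.3, the rest of the homology of $G$ lies in weights $p^j$ and degrees at least $2(p^j-1)-2j-2p^{j-1}$. This number is non-negative for $j=1$ and positive for $j\ge2$. Therefore,
$$H_i(G)=0\ \text{ for }i\le-2,\qquad H_{-1}(G\langle k\rangle)=0\ \text{ for }k>1,\qquad H_0(G\langle k\rangle)=0\ \text{ for }k>p.\tag{4}$$

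**Proposition 4.5.**

1. *We have $H_{-2}(T\langle k\rangle)=0$ for $k\le p^2$.*
2. *The map $\iota$ is surjective on $H_0$ in weights greater than $p$.*
3. *The map $\rho$ is injective on $H_{-1}$ and on $H_{-3}$.*

*Proof.* By (3) and (4), the group $H_{-2}(T)$ is a quotient of $H_0(L^{(p)})$. By Theorem 2.1(2), the latter vanishes in weights at most $p^2$. This proves (1). Statement (2) is immediate from (3) and (4).

For (3), weight $1$ is clear. In weight $p$, we have $H_{-1}(L\langle p\rangle)=0$, and $H_{-3}(L\langle p\rangle)$ is spanned by $\beta\bar Q^0y$. The map $\ker h\to\mathrm{hofib}(h)$ is a quasi-isomorphism in weight $p$, so Lemmas 4.2(2) and 4.4 show that $\rho(\beta\bar Q^0y)\ne0$. As $H_{-3}(T\langle p\rangle)$ is spanned by $\iota(\omega^2y)$, these two classes agree up to a unit.

Now consider weight $p^j$, with $j\ge2$. If the innermost operation of a basis element is not $\beta\bar Q^0$, it lowers the degree by at most $1$. All the other operations then have $s_i\ge1$, and raise the degree by at least $2p-4\ge2$. Such an element has non-negative degree.

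The basis elements of negative degree therefore have the form $W\beta\bar Q^0y$, and the conditions on the word $W$ say exactly that $Wy$ is a basis element of $H(L)$. By naturality and Lemma 2.2, up to a unit,
$$\rho(W\beta\bar Q^0y)=\iota(\omega^2Wy).$$
These classes are linearly independent, because by (4) the map $\iota$ is injective in negative degrees and weights greater than $p$. ∎

### 4.4 A second detecting algebra

It remains to remove $H_{-2}(T)$ in large weights. Let $F\to L^{(p)}$ be a morphism which is surjective on $H_2$, with $F$ a free algebra on generators of degree $2$. Since $F$ lies in degrees at least $2$, the algebra
$$S\coloneqq\Omega^3F^{(p)}$$
lies in degrees at least $-1$. The composite $\Omega^2F\to\Omega^2L^{(p)}\to T$ induces a morphism $S\to\Omega T^{(p)}$.

Let $U$ be the homotopy pullback of
$$G\xrightarrow{\ (\Omega\rho^{(p)})f\ }\Omega T^{(p)}\longleftarrow S.$$
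As $T$ is the homotopy fibre of $f$, there is a canonical morphism $T\to U$. Replacing $G$ and $T$ by weakly equivalent algebras, we may assume that all these morphisms are strict.

**Proposition 4.6.** *We have $H_{-2}(U\langle k\rangle)=0$ for $k>p^2$, and the composite $L\to T\to U$ is injective on $H_{-3}$.*

*Proof.* Since $H_{-2}(G\oplus S)=0$, the Mayer–Vietoris sequence contains the exact sequences
$$H_{-1}(G\oplus S)\to H_0(T^{(p)})\to H_{-2}(U)\to0,\qquad 0\to H_{-1}(T^{(p)})\to H_{-3}(U).$$
By Proposition 4.5(2), the first arrow is surjective in weights greater than $p^2$. This gives the first claim.

By (3) and (4), we have $H_{-3}(T)\cong H_{-1}(L^{(p)})$. By naturality of the connecting maps, $H_{-3}(T)\to H_{-3}(U)$ is then the composite
$$H_{-1}(L^{(p)})\xrightarrow{\ \rho\ }H_{-1}(T^{(p)})\hookrightarrow H_{-3}(U).$$
Using Proposition 4.5(3) in both degrees gives the second claim. ∎

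### 4.5 Conclusion of the proof

*Proof of Theorem 4.1.* Let $\phi$ be a partial solution of order $k$ in $L$. We filter $T$ and $U$ by weight and start with the cycle $\xi=\rho(y)$. The error $e=\phi(\xi)-d\xi$ has degree $-2$ and lies in $\mathcal F_2$.

Suppose that $e\in\mathcal F_n$, with $n<k$. By Lemma 3.6, its weight $n$ part $e_n$ is a cycle. If $e_n=d\eta$ with $\eta$ of weight $n$, replacing $\xi$ by $\xi+\eta$ moves the error into $\mathcal F_{n+1}$. For $n\le p^2$, we can do this in $T$ by Proposition 4.5(1). We then push $\xi$ to $U$, where Proposition 4.6 lets us continue for $n>p^2$.

We end up with $\xi\in U$ whose error lies in $\mathcal F_k$. The weight $k$ part of Lemma 3.6 says that $de_k$ is the image of $o_k$ under $L\to U$. By Proposition 4.6, the cycle $o_k$ is a boundary in $L$. ∎

## 5 Proof of the main theorem

### 5.1 Solving the universal equation

*Proof of Theorem 3.4.* By Lemma 3.5, it is enough to find a solution for $(\mathcal P')^M$. We start from $\phi_2\coloneqq-\frac12\{x,x\}$ and construct the $\phi_k$ by induction, taking $\phi_k=0$ for even $k\ge4$.

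*Even weights.* The operator $\{x,-\}$ is a derivation of $\mathcal P'[x]$. This is the Jacobi relation, together with the fact that adding an unmarked input does not move any mark. Hence $D_{\phi_2}=-\frac12\{x,-\}$.

Let $\psi$ have degree $-1$ and weight $i\ge3$. Its $\mathcal E'$-component has degree $i-2>0$, so inserting it into an unmarked input gives a degenerate simplex. Thus $\{\psi,x\}=0$, and
$$D_\psi\phi_2=\tfrac12\{\psi,x\}+\tfrac12\{x,\psi\}=-D_{\phi_2}\psi .$$
For even $k\ge4$, it follows that $o_k=D_{\phi_2}\phi_{k-1}+D_{\phi_{k-1}}\phi_2=0$, so we can take $\phi_k=0$.

*Odd weights.* Let $k\ge3$ be odd. We must show that the integral cycle $M_ko_k$ vanishes in the finitely generated group $H\coloneqq H_{-2}(\mathcal P'[x]\langle k\rangle)$. We check this one prime at a time.

Modulo $2$, signs play no role, so the homology is that of Theorem 2.1(1) up to a shift. It vanishes since $k$ is odd. Hence $H_{(2)}=0$.

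Let $p$ be odd. By Theorem 2.1(2)–(4), the group $H_{(p)}$ vanishes unless $k$ is a power of $p$. In that case it is killed by $p$, and hence injects into the mod $p$ homology. So we assume that $k\equiv1\pmod{p-1}$ and reduce modulo $p$.

Set $\nu(i)\coloneqq\lfloor(i-1)/(p-1)\rfloor$. Let $\bar\phi_i$ be the reduction of $p^{\nu(i)}\phi_i$ if $i\equiv1\pmod{p-1}$, and $0$ otherwise. Suppose $a+b=i+1$ with $i\equiv1$. Then $\nu(i)-\nu(a)-\nu(b)$ equals $0$ if $a\equiv b\equiv1$, and $1$ otherwise. Multiplying (2) by $p^{\nu(i)}$ therefore shows that $\bar\phi$ is a partial solution over $\mathbb F_p$, whose obstruction is the reduction of $p^{\nu(k)}o_k$.

This partial solution is concentrated in odd weights. By Theorem 2.1(4) and Lemma 3.5, it lifts along
$$L\xrightarrow{\ \sigma\ }\mathcal P[x]\otimes\mathbb F_p\longrightarrow\mathcal P'[x]\otimes\mathbb F_p .$$
By Theorem 4.1, its obstruction is a boundary. Hence $M_ko_k$ vanishes in $H_{(p)}$, which completes the induction. ∎

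### 5.2 The cosimplicial algebra

Fix a solution $\phi$ as in Theorem 3.4. For any Lazard algebra $\mathfrak g$, the complex $\mathfrak g\otimes C_n$ is a complete $\mathcal P^M$-algebra, naturally in $[n]$.

Let $\xi_n\in C_n^\vee\otimes C_n\subseteq\mathfrak{mc}^{\mathbb Z}_n\otimes C_n$ be the canonical element. The equation
$$d\xi_n=\phi(\xi_n)$$
prescribes the value of $d$ on each generator of $\mathfrak{mc}_n^{\mathbb Z}$. We extend $d$ to a derivation compatible with the differential of the operad. It is natural in $[n]$, and its linear part is the simplicial boundary.

The morphism of graded algebras sending $x$ to $\xi_n$ intertwines $D$ and $d$. Since $D^2=0$, we get $d^2\xi_n=0$, so $d^2=0$. Thus $\mathfrak{mc}^{\mathbb Z}_\bullet$ is a cosimplicial Lazard algebra, and
$$\mathrm R(\mathfrak g)_n=\{\xi\in(\mathfrak g\otimes C_n)_0\mid d\xi=\phi(\xi)\}.$$

### 5.3 Properties and comparison with characteristic zero

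The remaining arguments adapt known ones in characteristic $0$, for which see [Get09, RNV20] for (2), [Ber15] for (3), [DR15] for (4), and [BFMT15] for (5).

*Proof of Theorem 3.3.* (1) Let $e$ be the generator of $\mathfrak{mc}_0^{\mathbb Z}$. For degree reasons, $de=\sum_kc_k\ell_k(e,\ldots,e)$, and $c_2=-\frac12$. For $k\ge3$, the element $\partial\ell_k(e,\ldots,e)$ is rationally non-zero, so the equation $d^2e=0$ determines $c_k$ recursively. Hence $c_k=-1/k!$.

(2) The faces contained in $\Lambda^i[n]$ generate a complete subalgebra of $\mathfrak{mc}_n^{\mathbb Z}$ which is stable under $d$ and represents horns. Let $e$ be the top generator. The linear part of $de$ contains the missing face with coefficient $\pm1$. By completeness, $\mathfrak{mc}_n^{\mathbb Z}$ is freely generated by the faces of the horn together with $e$ and $de$. A filler thus amounts to an arbitrary image of $e$ in $\mathfrak g_n$.

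(3) Let $n\ge2$. An operation of arity $k\ge2$, applied to elements of degree at least $n$, has degree at least $k(n-1)+1>n$. So the simplices of dimension $n$ and $n+1$ that vanish on the $(n-1)$-skeleton are subject only to the linear equation $d\xi=0$. They compute $\pi_n$, which is therefore $H_n(\mathfrak g)$, as in the Dold–Kan correspondence.

(4) Set $A\coloneqq\mathcal F_n\mathfrak g/\mathcal F_{n+1}\mathfrak g$. By (2), the map
$$\mathrm R(\mathfrak g/\mathcal F_{n+1}\mathfrak g)\longrightarrow\mathrm R(\mathfrak g/\mathcal F_n\mathfrak g)$$
is a fibration. Lift a vertex of the base to an element $\alpha\in\mathfrak g/\mathcal F_{n+1}\mathfrak g$. The error $e=\phi(\alpha)-d\alpha\in A$ is a cycle by Lemma 3.6, and the fibre over this vertex is
$$\{a\in(A\otimes C_\bullet)_0\mid da=e\otimes1\}.$$
It is empty if the class of $e$ in $H_{-1}(A)$ is non-zero. Otherwise, it is a translate of the simplicial abelian group $Z_0(A\otimes C_\bullet)$, whose homotopy groups are the $H_i(A)$ for $i\ge0$.

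A morphism as in the statement therefore induces weak equivalences on all fibres. By induction, it induces a weak equivalence at each stage of the towers. These are towers of fibrations between Kan complexes, so we can pass to the limit.

(5) After extending scalars to $\mathbb K$, the two objects have the same underlying cosimplicial graded algebra. Their differentials $d$ and $d'$ have the same linear part, and by (1) they agree in cosimplicial degree $0$.

Suppose they agree on generators in weights less than $k$. The weight $k$ part of $d-d'$ is a cycle in the complex $Y_k$ of natural maps
$$C_\bullet^\vee\longrightarrow V_\bullet\coloneqq s\mathcal L_\infty(k)\otimes_{\mathbb S_k}(C_\bullet^\vee)^{\otimes k}\otimes\mathbb K$$
that vanish in cosimplicial degree $0$.

The complex $Y_k$ is the product totalization of the conormalized complexes $N^nV$, for $n\ge1$. In characteristic $0$, each map $V_n\to V_0$ is a quasi-isomorphism. Hence these $N^nV$ are acyclic, and so is $Y_k$.

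Choose a primitive $\eta$ of the cycle. Conjugating $d$ by the cosimplicial automorphism given on generators by $1\pm\eta$ makes it agree with $d'$ through weight $k$. The infinite composite of these automorphisms converges and gives the isomorphism. The last assertion then follows from [RN18]. ∎

**Remark 5.1.** The functor $\mathrm R$ is defined on strict morphisms. We do not construct an action of $\infty$-morphisms, nor an integral version of Hinich's model by differential forms.

## 6 Optimality of the bound

A sequence of positive integers $(N_k)_{k\ge2}$ is *multiplicative* if $N_aN_b$ divides $N_{a+b-1}$ for all $a,b\ge2$. This is the condition for the complexes $\frac1{N_k}s\mathcal L_\infty(k)$ to form an operad. The lower bound already comes from the interval, through the formula of Lawrence and Sullivan [LS14].

**Theorem 6.1.** *Consider any differential on the complete free $s\mathcal L_\infty$-algebra on $C_1^\vee\otimes\mathbb Q$ whose linear part is the simplicial boundary, and for which both vertices are Maurer–Cartan elements. Suppose that its weight $k$ part has denominators dividing $N_k$.*

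1. *For every prime $p$ and every $k=(p-1)p^j+1$ with $j\ge0$, we have $v_p(N_k)\ge v_p(M_k)$.*
2. *If $(N_k)$ is multiplicative, then $M_k$ divides $N_k$ for all $k$.*

*Proof.* Pass to the quotient Lie algebra, desuspend, and set the first vertex to $0$. We obtain a complete free Lie algebra on the edge $e$, of degree $0$, and a Maurer–Cartan element $b$, with $de=\pm b+\cdots$.

Its associated graded is acyclic. By the Goldman–Millson theorem [DR15], the element $b$ is gauge equivalent to $0$. The degree $0$ part of the algebra is $\mathbb Qe$, so for some $c\in\mathbb Q$,
$$b=\frac{\exp(\mathrm{ad}_{ce})-1}{\mathrm{ad}_{ce}}\,d(ce).$$
The linear term forces $c=\pm1$. Inverting the series gives
$$de=\sum_{n\ge0}\pm\frac{B_n}{n!}\,\mathrm{ad}_e^n(b),$$
where the $B_n$ are the Bernoulli numbers.

The element $\mathrm{ad}_e^n(b)$ generates the corresponding part of the free Lie ring, so $N_{n+1}B_n/n!$ is an integer. Take $n=(p-1)p^j$. The von Staudt–Clausen theorem gives $v_p(B_n)=-1$, and Legendre's formula gives $v_p(n!)=p^j-1$. Hence $v_p(N_{n+1})\ge p^j=v_p(M_{n+1})$, which proves (1).

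In particular, $p$ divides $N_p$. If the sequence is multiplicative, then $p^m$ divides $N_{m(p-1)+1}$, and $N_k$ divides $N_{k+1}$. This proves (2). ∎

**Remark 6.2.** The same coefficients show that both ranges of Example 3.2 are sharp for universal formulas. Division by $p$ cannot be avoided in weight $p$, and $|B_n/n!|_p\,r^n$ does not tend to $0$ when $r\ge p^{-1/(p-1)}$.
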